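\documentclass[11pt,letterpaper]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{paralist}
\usepackage[text={6.45in,8.95in}]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newenvironment{reminder}[1]{\smallskip\noindent{\bf Reminder of #1. }\em}{\smallskip}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1. }}{\hfill$\Box$\smallskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\CCZ}{\mathsf{CCZ}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
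\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Limits on approximating magic states\\ by linear combinations of stabilizer states:\\ constant error is enough for exact counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many stabilizer states must be combined to approximate $n$ copies of the magic state $\ket T$ to within a constant error $\delta$? This number, the approximate stabilizer rank $\chi_\delta$, governs a standard classical method for sampling from quantum circuits. The best known lower bound is $\Omega(n^2/\log n)$. Mehraban and Tahmasbi asked whether a super-polynomial bound follows from the worst-case hardness of counting, as it does when the error is exponentially small.

We answer their question affirmatively, and obtain an exponential bound as well. Our main tool resembles Williams' method of checking an untrusted linear combination with Sum-Product computations. For stabilizer states, we find that such checks can be built into the linear combination without adding any terms to it. We show:
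\begin{itemize}
\item Unconditionally, any approximation of $\ket T^{\otimes O(n+k)}$ with constant error, or merely with overlap $2^{-(2n+k)}$, yields an approximation of $\ket T^{\otimes n}$ with error $2^{-k}$ and at most twice as many terms.
\item Under the counting Exponential Time Hypothesis, $\chi_\delta(\ket\psi^{\otimes n})\geq 2^{\Omega(n)}$ for every $\delta<1$ and every pure non-stabilizer qubit state $\ket\psi$. The bound holds even for approximations with overlap $2^{-cn}$, for some $c>0$.
\item If $\chi_\delta(\ket\psi^{\otimes n})\leq\poly(n)$ for even one such $\ket\psi$ and $\delta$, then $\Ptime^{\#\Ptime}\subseteq\NP\cap\Ptime/\poly$.
\end{itemize}
The coefficients of the linear combinations may be arbitrary complex numbers.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

Stabilizer states are easy to manipulate on a classical computer, and they span the whole state space. So one may simulate a quantum circuit by expanding its non-stabilizer resources into stabilizer states and following each term separately~\cite{BSS16,BG16,BBC19}. The \emph{stabilizer rank} $\chi(v)$ of a vector $v$ is the least number of terms in such an expansion. For a unit vector $\phi$, the \emph{approximate stabilizer rank} is
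\[\chi_\delta(\phi):=\min\{\chi(v)~:~\|v-\phi\|\leq\delta\}.\]
The central example is $\ket T^{\otimes n}$, where $\ket T=(\ket0+e^{\I\pi/4}\ket1)/\sqrt2$. Its exact rank controls the cost of computing the output probabilities of a circuit with $n$ $T$-gates in this way. Its approximate rank, for constant $\delta$, controls the cost of \emph{sampling} from the circuit. Bravyi and Gosset~\cite{BG16} showed that $\chi_\delta(\ket T^{\otimes n})\leq O(2^{0.23n})$ for constant $\delta>0$.

\paragraph{Exact Rank.} Computing output probabilities is $\#\Ptime$-hard, so conditional lower bounds on exact rank and exact simulation have been available for some time~\cite{HNS19,MT19,MT24,Pei26}. Very recently, Liu and Zhou~\cite{LZ26} proved that $\chi(\ket T^{\otimes n})\geq 2^{\Omega(n)}$, using spectral points constructed in a preprint of OpenAI~\cite{OAI26}; Ryan~\cite{Rya26} did so concurrently. The argument of~\cite{LZ26} relies on exact identities between tensors, and it gives no bound for constant error.

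\paragraph{Approximate Rank.} Much less is known here. Improving on~\cite{PSV22}, Mehraban and Tahmasbi~\cite{MT24} proved $\chi_\delta(\ket T^{\otimes n})\geq n^2/\poly(\log n)$. The current record is $\Omega(n^2/\log n)$, due to Sinha and Lovitz~\cite{SL26}. The obstacle is cancellation. If the coefficients are at most $2^{cn}$ for small $c$, an exponential bound follows from the tiny overlap of $\ket T^{\otimes n}$ with each single stabilizer state~\cite{BBC19}. But nothing forces the coefficients to be that small.

Even \emph{conditional} lower bounds have been hard to come by. Mehraban and Tahmasbi~\cite[Section 1.3]{MT24} showed that when $\delta$ is exponentially small, $\chi_\delta(\ket T^{\otimes n})$ is super-polynomial unless the permanent has polynomial-size circuits. They then raised the following question.

{\narrower

{\bf Problem:} {\em Does the same conclusion hold when $\delta$ is a constant?}

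}

\noindent For constant $\delta$, they obtained a super-polynomial bound only after assuming an average-case conjecture about random quantum circuits, along with non-collapse of the polynomial hierarchy. This is the expected price: a constant-error decomposition gives an approximate sampler, and the usual hardness arguments for approximate sampling need such conjectures. Nor does known error reduction close the gap. The method of Kalra and Sinha~\cite{KS26} divides the error by $\alpha$ at the cost of multiplying the rank by $\poly(\alpha)$, so it reaches exponentially small error only at exponential rank.

We show that the error can be reduced exponentially at essentially \emph{no} cost in rank, by giving up a constant fraction of the qubits.

\begin{theorem}\label{precision}
Let $n,k\geq1$, $m=2n+k$, and $N\geq10^5m$. If a nonzero vector $v$ satisfies $|\langle v\ket T^{\otimes N}|\geq2^{-m}\|v\|$, then $\chi_{2^{-k}}(\ket T^{\otimes n})\leq2\chi(v)$. In particular, whenever $1-\delta^2\geq4^{-m}$,
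\[\chi_{2^{-k}}(\ket T^{\otimes n})\leq2\,\chi_\delta(\ket T^{\otimes N}).\]
\end{theorem}

Theorem~\ref{precision} is unconditional. Its proof lets us resolve the Problem, with a collapse of uniform classes in addition to the requested circuits.

\begin{theorem}\label{collapse}
Suppose $\chi_\delta(\ket\psi^{\otimes n})\leq n^{O(1)}$ for some $\delta<1$ and some pure non-stabilizer qubit state $\ket\psi$. Then $\Ptime^{\#\Ptime}\subseteq\NP\cap\Ptime/\poly$. In particular, the permanent has polynomial-size Boolean circuits, and the polynomial hierarchy equals $\NP$.
\end{theorem}

Since only a constant fraction of the qubits is lost, we also get the right order of growth in the exponent. The assumption is $\#$ETH, the counting version of the Exponential Time Hypothesis. It concerns deterministic, uniform, worst-case algorithms, and it is implied by ETH (see Section~\ref{prelims}).

\begin{theorem}\label{exponential}
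Assume $\#$ETH. For every pure non-stabilizer qubit state $\ket\psi$ there is a $c>0$ such that, for all sufficiently large $n$, every nonzero $v$ with $|\langle v\ket\psi^{\otimes n}|\geq2^{-cn}\|v\|$ has $\chi(v)\geq2^{cn}$. In particular, $\chi_\delta(\ket\psi^{\otimes n})=2^{\Theta(n)}$ for every fixed $\delta<1$.
\end{theorem}

Thus under $\#$ETH, no choice of decomposition makes the Bravyi--Gosset sampler run in time subexponential in the number of $T$-gates.

\paragraph{Sums of Quadratic Phases.} Our results have a classical reading. Williams~\cite{Wil18} proved lower bounds for exact linear combinations of quadratic phases $(-1)^{q(x)}$, for functions in nondeterministic classes. Chen and Williams~\cite{CW19} extended them to approximations. We obtain a conditional correlation bound for the simplest cubic phase, with no restriction on the weights.

\begin{theorem}\label{cubic}
Assume $\#$ETH. There is a $c>0$ such that for all sufficiently large $n$, every nonzero linear combination $g$ of fewer than $2^{cn}$ quadratic phases on $\F_2^{3n}$ satisfies
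\[\Big|\Ex_{x,y,z}\big[g(x,y,z)\cdot(-1)^{x_1y_1z_1+\cdots+x_ny_nz_n}\big]\Big|<2^{-cn}\cdot\big(\Ex|g|^2\big)^{1/2}.\]
\end{theorem}

We stress that the last three theorems rest on complexity assumptions. We do not improve the unconditional bound of~\cite{SL26}. None of our proofs uses~\cite{LZ26} or~\cite{OAI26}.

\subsection{Intuition}

Our error reduction resembles an idea of Williams~\cite{Wil18}, which we use in Section~\ref{check-section}: an untrusted linear combination can be \emph{checked}. Suppose it claims to encode the gates of a circuit. Each condition it should satisfy can be written as a sum, over the Boolean cube, of a low-degree expression. Expanding that expression leaves many instances of one task:

{\narrower

{\bf Sum-Product:} Given functions $f_1,\ldots,f_k$ from the underlying class, compute $\sum_x\prod_{j=1}^kf_j(x)$.

}

\noindent A fast Sum-Product algorithm therefore verifies the linear combination, and then uses it to analyze the circuit. The outcome is an implausibly fast algorithm for satisfiability.

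We regard an approximate stabilizer decomposition as an untrusted linear combination that claims to encode many AND gates. It may be wrong at every point, so testing it would only tell us to reject it. What saves us is that stabilizer states have an unusually strong Sum-Product algorithm: if we sum a product of them over only \emph{some} of the variables, the answer is a \emph{single} stabilizer state in the other variables. So we can apply a check to the linear combination term by term. We get a new linear combination, with no more terms, in which everything that failed the check has cancelled.

Here is a toy version. Suppose $g$ approximates the phase $(-1)^{\Tr(a_1b_1c_1+\cdots+a_4b_4c_4)}$ over a large field of characteristic two. To evaluate $(-1)^{\Tr(abc)}$, pick linear polynomials $A,B,C$ with constant terms $a,b,c$. By interpolation, $abc$ is a weighted sum of the values of $ABC$ at four nonzero points, so one value of $g$ gives an estimate of the answer. Now average this estimate over \emph{all} choices of the three slopes. The correct value survives, while each Fourier component of the relative error vanishes unless it satisfies a linear equation. If we first rescale the coordinates at random, a given component satisfies that equation with probability about one over the field size. The average runs over exponentially many points, yet it is a partial Sum-Product, and costs nothing in rank. To make the loss in the number of qubits a constant factor, we replace linear polynomials by algebraic geometry codes over a fixed field.

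This procedure is a form of magic state distillation~\cite{BK05}, and its algebra is not new. It is that of triorthogonal codes~\cite{BH12,KT19}, of multiplicative secret sharing on curves~\cite{CC06}, and of constant-overhead distillation~\cite{WHY24,GG25,Ngu25}. Those distillation protocols are designed for independent or local noise, whereas our error is an arbitrary vector that may be exponentially longer than the signal. Randomizing a code to catch adversarial errors is familiar from quantum authentication and secure computation~\cite{BCG02,DGJ20}. Our contribution is a short analysis of such a check that tolerates exponentially small overlap, and the consequences it has for stabilizer rank.

Once the error is exponentially small, we proceed much as Williams does: we express gate consistency as a Sum-Product, and count satisfying assignments too quickly.

\paragraph{Outline.} Section~\ref{prelims} collects the tools we cite. Section~\ref{meta-section} proves the error reduction and Theorem~\ref{precision}. Section~\ref{eth-section} proves the exponential bounds for $\ket T$ and for the cubic phase, and Section~\ref{check-section} proves the collapse for $\ket T$. Section~\ref{other-section} passes from $\ket T$ to arbitrary non-stabilizer states.

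\section{Preliminaries}\label{prelims}

We identify an $m$-qubit vector with a function $g:\F_2^m\to\C$. Except in Section~\ref{other-section}, we use
\[\ip gh=\Ex_x\big[g(x)\overline{h(x)}\big],\qquad\|g\|=\ip gg^{1/2},\qquad\|g\|_\infty=\max_x|g(x)|.\]
Note that $\|g\|\leq\|g\|_\infty\leq2^{m/2}\|g\|$. The \emph{correlation} of nonzero $g$ and $h$ is $\cor(g,h)=|\ip gh|/(\|g\|\|h\|)$, and we set $\cor(0,h)=0$. If $\|f\|=1$ and $\|g-f\|\leq\delta<1$, then $\cor(g,f)\geq\sqrt{1-\delta^2}$. We write $[P]$ for the $0/1$ value of a statement $P$.

Let $\omega=e^{\I\pi/4}$, and let $|x|$ be the Hamming weight of $x$. Our two targets are
\[\T_n(x)=\omega^{|x|},\qquad\CCZ_n(x,y,z)=(-1)^{x_1y_1z_1+\cdots+x_ny_nz_n}.\]
Both have norm $1$, and $\T_n$ represents $\ket T^{\otimes n}$. Setting some triples $(x_j,y_j,z_j)$ to zero turns $\CCZ_n$ into $\CCZ_{n'}$, for any $n'\leq n$.

\paragraph{Useful Results for Stabilizer Functions.} A \emph{basic stabilizer function} has the form $[x\in X]\cdot\I^{Q(x)}$, where $X$ is an affine subspace of $\F_2^m$ and $Q(x)=\sum_ja_jx_j+2\sum_{j<l}b_{jl}x_jx_l$ has integer coefficients. A \emph{stabilizer function} is a scalar multiple of a basic one. The nonzero stabilizer functions are exactly the nonzero multiples of stabilizer states~\cite{DD03}. Examples are point masses, quadratic phases, and $\I^{\ell(x)}$ for an affine form $\ell$ with values in $\{0,1\}$. The next statement is one form of the Gottesman--Knill theorem.

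\begin{theorem}[\cite{DD03,CLX14,BSS16}]\label{gk}
Stabilizer functions are closed under products, complex conjugation, affine substitutions of the variables, and summation over any subset of the variables. The Sum-Product of $k$ basic stabilizer functions on $m$ variables is a Gaussian integer, and can be computed exactly in $\poly(k,m)$ time.
\end{theorem}

Consequently $\chi(g)$ does not increase when we make an affine substitution, multiply by a stabilizer function, or sum over variables. We also have $\chi(g+h)\leq\chi(g)+\chi(h)$ and $\chi(gh)\leq\chi(g)\chi(h)$, and $\chi(g)\leq2^m$ for every $g$ on $m$ variables.

\paragraph{Useful Results for Codes.} Fix $\K=\F_{256}$, with trace $\Tr:\K\to\F_2$. We need curves with many points.

\begin{theorem}[Garcia and Stichtenoth~\cite{GS96}]\label{tower}
For every prime power $q$ and every $i\geq1$, there is a function field with full constant field $\F_{q^2}$, genus at most $q^i$, and at least $(q-1)q^i$ rational places.
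\end{theorem}

The following consequence is standard in secret sharing~\cite{CC06}. We include the proof.

\begin{proposition}\label{code}
Let $G=16^i$ with $i\geq1$. There are a finite-dimensional $\K$-vector space ${\cal L}$, a linear map $\pi:{\cal L}\to\K^G$, an integer $t\leq13G$, linear functionals $p_1,\ldots,p_t$ on ${\cal L}$, and nonzero $w_1,\ldots,w_t\in\K$ such that:
\begin{compactenum}
\item[(a)] For every $S\subseteq[t]$ with $|S|\leq G$, the map $A\mapsto\big(\pi(A),(p_j(A))_{j\in S}\big)$ is onto $\K^G\times\K^S$.
\item[(b)] For all $A,B,C\in{\cal L}$, we have $\sum_{l=1}^G\pi(A)_l\,\pi(B)_l\,\pi(C)_l=\sum_{j=1}^tw_j\,p_j(A)\,p_j(B)\,p_j(C)$.
\end{compactenum}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{tower} with $q=16$. Among the $15G$ rational places, choose distinct places $P_\infty$, $Q_1,\ldots,Q_G$, and $P_1,\ldots,P_{12G+1}$. Let ${\cal L}$ be the Riemann--Roch space $L(4G\cdot P_\infty)$. Put $\pi(A)=(A(Q_l))_l$ and $p_j(A)=A(P_j)$.

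Subtracting at most $2G$ of the other places from $4G\cdot P_\infty$ leaves a divisor of degree at least $2G$, which is at least twice the genus. By Riemann--Roch, evaluation of ${\cal L}$ at those places is surjective. This gives (a).

A nonzero $F\in L(12G\cdot P_\infty)$ has at most $12G$ zeros, so the functionals $F\mapsto F(P_j)$ span the dual of that space. Hence there are $w_j\in\K$ with $\sum_lF(Q_l)=\sum_jw_jF(P_j)$ for all such $F$. Taking $F=ABC$ gives (b). Finally, discard the indices $j$ with $w_j=0$; both properties are preserved.
\end{proof}

\paragraph{The Hardness of Counting.} We use the counting analogue of ETH~\cite{IP01}.

\begin{hypothesis}[$\#$ETH~\cite{DHM14}]
There is an $\alpha>0$ such that no deterministic algorithm counts the satisfying assignments of $n$-variable 3CNF formulas in $O(2^{\alpha n})$ time.
\end{hypothesis}

\begin{theorem}[Dell \emph{et al.}~\cite{DHM14}]\label{sparsify}
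If for every $\alpha>0$ one can count the satisfying assignments of 3CNF formulas with $M$ clauses in $O(2^{\alpha M})$ deterministic time, then $\#$ETH is false.
\end{theorem}

Here we may assume that every variable occurs in some clause.

\section{Meta-Theorem: From Tiny Correlation to Tiny Error}\label{meta-section}

All of our results are derived from the following statement.

\begin{theorem}\label{meta}
Let $m\geq1$ and $N\geq10^5m$, and let $f$ be $\T_N$ or $\CCZ_N$. If $\cor(g,f)\geq2^{-m}$, then there is a function $g'$ with $\chi(g')\leq\chi(g)$ and $\|g'-\CCZ_m\|_\infty\leq2^{-m}$.
\end{theorem}

The proof has two components. The first moves correlation from one target to another, by restricting to a suitable coset.

\begin{lemma}\label{coset}
Let $f:\F_2^M\to\C$ and $h:\F_2^m\to\C$ take values of modulus $1$, and let $L:\F_2^m\to\F_2^M$ be linear. Suppose that for every $u\in\F_2^M$ there is a stabilizer function $s_u$ with $f(Lx+u)=h(x)s_u(x)$ for all $x$. Then for every $g$ there is a $g'$ with $\chi(g')\leq\chi(g)$ and $\cor(g',h)\geq\cor(g,f)$.
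\end{lemma}

\begin{proof}
We may assume $g\neq0$. Put $g_u(x)=g(Lx+u)\overline{s_u(x)}$, so that $\chi(g_u)\leq\chi(g)$. For uniform $u$, the point $Lx+u$ is uniform, and $|s_u|=1$ everywhere. Hence $\Ex_u\ip{g_u}h=\ip gf$ and $\Ex_u\|g_u\|^2=\|g\|^2$. Therefore
\[|\ip gf|\leq\max_u\cor(g_u,h)\cdot\Ex_u\|g_u\|\leq\max_u\cor(g_u,h)\cdot\|g\|.\qedhere\]
\end{proof}

For $a,b,c\in\K^t$, define
\[\Phi_t(a,b,c)=\Tr\Big(\sum_{j=1}^ta_jb_jc_j\Big),\qquad E_t=(-1)^{\Phi_t}.\]
We fix a basis $e_1,\ldots,e_8$ of $\K$ over $\F_2$, and so regard $\Phi_t$ as a cubic polynomial in $24t$ Boolean variables. We will twice use the following fact: if $\Phi$ is a cubic polynomial over $\F_2$ and $L$ is linear, then for each fixed $u$, the polynomial $\Phi(Lx+u)+\Phi(Lx)$ has degree at most two in $x$.

\begin{lemma}\label{to-field}
Suppose $f=\CCZ_N$ with $N\geq64t$, or $f=\T_N$ with $N\geq448t$. For every $g$ there is a $g'$ with $\chi(g')\leq\chi(g)$ and $\cor(g',E_t)\geq\cor(g,f)$.
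\end{lemma}

\begin{proof}
For $a,b,c\in\K$, write $a=\sum_ra^{(r)}e_r$ and $b=\sum_rb^{(r)}e_r$. Then $\Tr(abc)=\sum_{r,r'}a^{(r)}b^{(r')}\Tr(e_re_{r'}c)$ is a sum of $64$ products of three $\F_2$-linear forms. So when $N\geq64t$, we have $E_t=\CCZ_N\circ L$ for a linear $L$. By the fact above, Lemma~\ref{coset} applies, with each $s_u$ a quadratic phase.

It remains to pass from $\T_N$ to $\CCZ_n$ when $N\geq7n$; we then take $n=64t$. Let $L$ list the seven nonzero linear forms in each triple $(x_j,y_j,z_j)$, and pad with zeros. For bits $x,y,z$, we have the integer identity
\[x+y+z+(x\oplus y\oplus z)=4xyz+(x\oplus y)+(x\oplus z)+(y\oplus z).\]
It follows that
\[\T_N(L(x,y,z))=\CCZ_n(x,y,z)\cdot\prod_j\I^{(x_j\oplus y_j)+(x_j\oplus z_j)+(y_j\oplus z_j)}.\]
Moreover $\omega^{v\oplus1}=\omega^v\cdot\omega\,\I^{-v}$ for a bit $v$, so shifting the argument of $\T_N$ multiplies it by a stabilizer function. Thus Lemma~\ref{coset} applies again.
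\end{proof}

The second component is the check itself.

\begin{lemma}\label{distill}
Let $G$ and $t$ be as in Proposition~\ref{code}. If $\cor(g,E_t)\geq2^{-G}$, then there is a $g'$ with $\chi(g')\leq\chi(g)$ and $\|g'-\CCZ_G\|_\infty\leq2^{-G}$.
\end{lemma}

\begin{proof}
Rescale $g$ so that $\ip g{E_t}=1$; then $\|g\|\leq2^G$. Write $g=(1+\eps)E_t$, where $\eps:\K^{3t}\to\C$ is the relative error. Expand $\eps$ in the characters $x\mapsto(-1)^{\Tr(\xi\cdot x)}$, for $\xi\in\K^{3t}$. By our scaling,
\begin{equation}\label{mass}
\widehat\eps(0)=0\qquad\text{and}\qquad\sum_\xi|\widehat\eps(\xi)|^2=\|g\|^2-1\leq4^G.
\end{equation}

\emph{The construction.} Choose $\lambda,\mu\in(\K^*)^t$ and $u\in\K^{3t}$ uniformly and independently, and set $\nu_j=w_j/(\lambda_j\mu_j)$. Since every $w_j$ is nonzero, $\nu$ is also uniform on $(\K^*)^t$. For $Z=(A,B,C)\in{\cal L}^3$, define
\[\Lambda Z=\big((\lambda_jp_j(A))_j,\ (\mu_jp_j(B))_j,\ (\nu_jp_j(C))_j\big)\in\K^{3t},\qquad\Pi Z=(\pi(A),\pi(B),\pi(C))\in\K^{3G}.\]
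Property (b) gives $\Phi_t(\Lambda Z)=\Phi_G(\Pi Z)$, and property (a) shows that $\Pi$ is onto. The function
\[q(Z):=\Phi_t(\Lambda Z+u)+\Phi_t(\Lambda Z)\]
has degree at most two in the Boolean coordinates of $Z$. For $y\in\K^{3G}$, let
\[h(y):=\Ex_{Z\,:\,\Pi Z=y}\big[g(\Lambda Z+u)\cdot(-1)^{q(Z)}\big].\]
Choose coordinates on ${\cal L}^3$ consisting of $\Pi Z$ and a component in $\ker\Pi$. Then $h$ comes from $g$ by an affine substitution, a multiplication by a quadratic phase, and a summation over variables. By Theorem~\ref{gk}, $\chi(h)\leq\chi(g)$.

\emph{The error at one point.} If $\Pi Z=y$, then $E_t(\Lambda Z+u)(-1)^{q(Z)}=E_t(\Lambda Z)=E_G(y)$. Fix $Z_y$ with $\Pi Z_y=y$, and let $H=\Lambda(\ker\Pi)$, a $\K$-subspace of $\K^{3t}$. We get
\[h(y)-E_G(y)=E_G(y)\cdot\Ex_{x\in H}\big[\eps(\Lambda Z_y+u+x)\big].\]
Averaging over $H$ keeps exactly the characters that are trivial on $H$. As $H$ is closed under multiplication by $\K$, these are the $\xi$ with $\xi\cdot x=0$ for all $x\in H$; we write $\xi\perp H$. For fixed $\lambda$ and $\mu$, the point $\Lambda Z_y+u$ is uniform. So by Parseval's identity,
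\begin{equation}\label{parseval}
\Ex_{\lambda,\mu,u}|h(y)-E_G(y)|^2=\sum_\xi|\widehat\eps(\xi)|^2\cdot\Pr_{\lambda,\mu}[\xi\perp H].
\end{equation}

\emph{Every nonzero character is caught.} We claim that $\Pr[\xi\perp H]\leq255^{-G}$ for all $\xi\neq0$. One of the three blocks of $\xi$ is nonzero. Say it is the first block $\alpha\in\K^t$; the other cases are identical, because each of $\lambda,\mu,\nu$ is uniform. Taking $B=C=0$, we see that $\xi\perp H$ implies
\[\sum_{j=1}^t\alpha_j\lambda_jp_j(A)=0\qquad\text{for all }A\in\ker\pi.\]
Let $S$ be a subset of the support of $\alpha$, of size $\min\{G,|\mathrm{supp}(\alpha)|\}$. By property (a), for each $j\in S$ there is an $A_j\in\ker\pi$ with $p_j(A_j)=1$ and $p_l(A_j)=0$ for all other $l\in S$. Substituting $A_j$ gives
\[\alpha_j\lambda_j=\sum_{l\notin S}\alpha_l\lambda_lp_l(A_j)\qquad\text{for all }j\in S.\]
If $S$ is the whole support, the right side is zero and the left side is not, so the event never occurs. Otherwise $|S|=G$, and the $\lambda_l$ with $l\notin S$ determine all of the $\lambda_j$ with $j\in S$. This happens with probability at most $255^{-G}$, which proves the claim.

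\emph{Finishing up.} By \eqref{mass}, \eqref{parseval} and the claim, $\Ex|h(y)-E_G(y)|^2\leq(4/255)^G$ for every $y$. Fix $\theta\in\K$ with $\Tr(\theta)=1$. For $a,b,c\in\F_2^G$, we have $E_G(a,b,\theta c)=\CCZ_G(a,b,c)$. Put $g'(a,b,c)=h(a,b,\theta c)$, so that $\chi(g')\leq\chi(h)$. Summing over the $8^G$ inputs of $g'$,
\[\Ex_{\lambda,\mu,u}\|g'-\CCZ_G\|_\infty^2\leq(32/255)^G\leq4^{-G}.\]
Some choice of $\lambda,\mu,u$ does at least as well as the average.
\end{proof}

\begin{proofof}{Theorem~\ref{meta}}
Let $G$ be the least number of the form $16^i$, $i\geq1$, with $G\geq m$. Then $G\leq16m$, so $448t\leq448\cdot13\cdot16m=93184m\leq N$. Lemma~\ref{to-field} gives a function of rank at most $\chi(g)$ whose correlation with $E_t$ is at least $2^{-m}\geq2^{-G}$. Apply Lemma~\ref{distill}, and set all but $m$ of the triples to zero.
\end{proofof}

\subsection{Running a Circuit Through a Linear Combination}

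An accurate approximation of $\CCZ_s$ can stand in for the AND gates of any circuit. As in~\cite[Lemma 3.1]{Wil18}, the point is to write the consistency of the gates as a Sum-Product.

Let $D$ be a circuit with $n$ inputs, $s\geq1$ fan-in-two AND gates, and any number of XOR gates, NOT gates and constants. Introduce a variable $v_j$ for the value of the $j$-th AND gate. Every wire then carries an affine form in $(x,v)$. Let $a_j(x,v)$ and $b_j(x,v)$ be the forms entering the $j$-th AND gate. For $g:\F_2^{3s}\to\C$, define
\[\Gamma_g(x,v)=2^{-s}\sum_{z\in\F_2^s}(-1)^{z\cdot v}\,g\big(a(x,v),b(x,v),z\big).\]

\begin{lemma}\label{circuit}
We have $\chi(\Gamma_g)\leq\chi(g)$, and for all $x$ and $v$,
\[\big|\Gamma_g(x,v)-[\,v\text{ lists the values of the AND gates of $D$ on input }x\,]\big|\leq\|g-\CCZ_s\|_\infty.\]
Furthermore, suppose $g$ is given as a $\Q(\I)$-linear combination of basic stabilizer functions, and $\|g-\CCZ_s\|_\infty\leq2^{-(n+s+2)}$. If $D$ has one output, then its satisfying assignments can be counted with one Sum-Product computation for each term of $g$.
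\end{lemma}

\begin{proof}
The rank bound is Theorem~\ref{gk}. When $g=\CCZ_s$, the sum over $z$ factors, and
\[\Gamma_g(x,v)=\prod_{j=1}^s[v_j=a_j(x,v)b_j(x,v)].\]
By induction along the gates, this product is $1$ exactly when $v$ is the true list of values. The error bound follows because $\Gamma_g(x,v)$ is an average of signed values of $g$.

Let $o(x,v)$ be the affine form on the output wire. The quantity $\sum_{x,v}[o(x,v)=1]\cdot\Gamma_g(x,v)$ is within $2^{n+s}\|g-\CCZ_s\|_\infty\leq1/4$ of the number of satisfying assignments, so rounding recovers that number. After expanding $g$, each term contributes a known multiple of a Sum-Product of three basic stabilizer functions in the variables $(x,v,z)$.
\end{proof}

\begin{proofof}{Theorem~\ref{precision}}
Apply Theorem~\ref{meta} to the given vector, and keep $2n\leq m$ of the triples. This gives a $g$, of no larger rank, with $\|g-\CCZ_{2n}\|_\infty\leq2^{-m}$. A three-bit counter computes $|x|\bmod8$ with two AND gates per input bit. Let $o_0,o_1,o_2$ be the affine forms on its output wires, and set
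\[h(x)=\sum_{v\in\F_2^{2n}}\Gamma_g(x,v)\cdot\omega^{o_0(x,v)}\cdot\I^{o_1(x,v)}\cdot(-1)^{o_2(x,v)}.\]
The last two factors are stabilizer functions, and $\omega^{o_0}=[o_0=0]+\omega[o_0=1]$ has rank at most two. So $\chi(h)\leq2\chi(g)$. By Lemma~\ref{circuit}, $\|h-\T_n\|\leq\|h-\T_n\|_\infty\leq2^{2n-m}=2^{-k}$. The final statement of the theorem holds because error $\delta$ implies correlation at least $\sqrt{1-\delta^2}$.
\end{proofof}

\section{Exponential Lower Bounds}\label{eth-section}

Theorem~\ref{meta} only asserts that a good decomposition exists, while $\#$ETH is about uniform algorithms. We therefore apply the theorem once, at a \emph{constant} size, and hard-code the result. A plain tensor power of this block would not be accurate enough, since the errors of the blocks add up. We repair it by correcting exactly all error terms that involve a small fraction of the blocks.

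\begin{theorem}\label{eth-main}
Assume $\#$ETH, and let $f_N$ denote $\T_N$ or $\CCZ_N$. There is a $c>0$ such that for all sufficiently large $N$, every $g$ with $\cor(g,f_N)\geq2^{-cN}$ has $\chi(g)\geq2^{cN}$.
\end{theorem}

\begin{proof}
Suppose not. For each integer $J\geq1$, we give a deterministic algorithm that counts the satisfying assignments of a circuit with $n$ inputs and $s$ AND gates, in time $2^{5(n+s)/J}$ times a polynomial in the size of the circuit. A 3CNF formula with $M$ clauses has such a circuit with $n,s\leq3M$. As $J$ is arbitrary, Theorem~\ref{sparsify} then refutes $\#$ETH.

\emph{The block.} Let $c=1/(10^6J^2)$. By assumption, there are arbitrarily large $N$ having a $g$ with $\cor(g,f_N)\geq2^{-cN}$ and $\chi(g)<2^{cN}$. Put $m=\lfloor N/10^5\rfloor$ and $b=\lfloor(m-1)/(5J)\rfloor$. Fix one such $N$, large enough that $b\geq J$ and $N\leq10^6Jb$. Then $cN\leq b/J\leq m$. Theorem~\ref{meta}, restricted to $b$ triples, gives an $h$ with
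\[\chi(h)\leq2^{b/J}\qquad\text{and}\qquad\|h-\CCZ_b\|_\infty\leq2^{-m}\leq2^{-5Jb-1}.\]
Perturb the coefficients of $h$ (with respect to basic stabilizer functions) so that they lie in $\Q(\I)$, while the error stays at most $\eta:=2^{-5Jb}$. Let $e=\CCZ_b-h$, written as a $\Q(\I)$-linear combination of $2^{3b}$ point masses. The descriptions of $h$ and $e$ depend only on $J$, and are built into the algorithm.

\emph{Many blocks.} Given the circuit, let $\ell=\lceil(n+s)/b\rceil$ and $\sigma=b\ell$. Split $\sigma$ triples of variables into blocks $w_1,\ldots,w_\ell$ of $b$ triples each. Then $\CCZ_\sigma=\prod_j(h(w_j)+e(w_j))$. Expand this product, and keep only the terms with few factors of $e$:
\[H:=\sum_{S\subseteq[\ell],\ |S|\leq\ell/J}\ \ \prod_{j\in S}e(w_j)\prod_{j\notin S}h(w_j).\]
We dropped at most $2^\ell$ terms. Since $\|h\|_\infty\leq2$, each of them is bounded by $2^\ell\eta^{\ell/J}$. Hence
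\[\|H-\CCZ_\sigma\|_\infty\leq4^\ell\cdot2^{-5b\ell}\leq2^{-3\sigma}\leq2^{-(n+s+2)}.\]
Expanding $h$ and $e$ writes $H$ as a linear combination of at most
\[2^\ell\cdot(2^{3b})^{\ell/J}\cdot(2^{b/J})^\ell\leq2^{5\sigma/J}\]
basic stabilizer functions, where we used $b\geq J$. These terms can be listed in polynomial time each. Their coefficients have $O(\ell)$ bits and a common denominator.

Set all but $s$ of the triples to zero, and apply Lemma~\ref{circuit}. Each Sum-Product takes polynomial time by Theorem~\ref{gk}. Since $\sigma\leq n+s+b$, the running time is as claimed.
\end{proof}

Quadratic phases are stabilizer functions, so the case $f_N=\CCZ_N$ proves Theorem~\ref{cubic}. The case $f_N=\T_N$ proves Theorem~\ref{exponential} for $\ket\psi=\ket T$.

\section{Guessing and Checking a Decomposition}\label{check-section}

To obtain a uniform collapse from a polynomial rank bound, we guess the decomposition. We must then confirm that it is close to $\CCZ_s$, and we cannot simply compute its inner product with $\CCZ_s$, which is a cubic exponential sum. Williams checks that a linear combination is Boolean-valued by evaluating a sum of squares~\cite[Theorem 3.1]{Wil18}. We use a sum of squares of \emph{derivatives}, which involves only quadratic phases.

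\begin{lemma}\label{verify}
There is a deterministic polynomial-time algorithm with the following behavior. It is given $s,k\geq1$ in unary, and a $\Q(\I)$-linear combination $g$ of basic stabilizer functions on $\F_2^{3s}$. It accepts if $\|g-\CCZ_s\|\leq2^{-k-5s}$, and it rejects if $\|g-\CCZ_s\|_\infty>2^{-k}$.
\end{lemma}

\begin{proof}
Let $\eta=2^{-k-5s}$ and $\rho=g\cdot\CCZ_s$. For each standard basis vector $d$ of $\F_2^{3s}$, let $\Delta_d(w)=\rho(w+d)-\rho(w)$. The algorithm accepts if and only if
\[|\rho(0)-1|\leq4^s\eta\qquad\text{and}\qquad\|\Delta_d\|\leq2\eta\quad\text{for all }d.\]
We have $\rho(0)=g(0)$, and
\[|\Delta_d(w)|=\big|g(w+d)-\CCZ_s(w+d)\CCZ_s(w)\cdot g(w)\big|.\]
The product $\CCZ_s(w+d)\CCZ_s(w)$ is a quadratic phase. So if $g$ has $r$ terms, then $\|\Delta_d\|^2$ expands into $4r^2$ Sum-Products of stabilizer functions, and all tests can be carried out exactly in polynomial time.

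If $\|g-\CCZ_s\|\leq\eta$, then $\|\rho-1\|\leq\eta$ and $\|\rho-1\|_\infty\leq2^{3s/2}\eta$, so all tests pass. Conversely, if they pass, then $\|\Delta_d\|_\infty\leq2\cdot4^s\eta$ for all $d$. Every point is reached from $0$ in at most $3s$ steps, so
\[\|g-\CCZ_s\|_\infty=\|\rho-1\|_\infty\leq(6s+1)4^s\eta\leq2^{5s}\eta=2^{-k}.\qedhere\]
\end{proof}

\begin{theorem}\label{collapse-main}
Suppose that for every sufficiently large $m$ there are $N\geq10^5m$ and $g$ with $\cor(g,\T_N)\geq2^{-m}$ and $\chi(g)\leq m^{O(1)}$. Then $\Ptime^{\#\Ptime}\subseteq\NP\cap\Ptime/\poly$.
\end{theorem}

\begin{proof}
Consider a polynomial-time machine whose oracle counts the satisfying assignments of circuits; such machines decide all of $\Ptime^{\#\Ptime}$. For a given input length, let $s$ be a polynomial bound on both the number of inputs and the number of AND gates in any query. Put $k=2s+2$.

By Theorem~\ref{meta} with $m=k+5s$, some linear combination of $r=\poly(s)$ basic stabilizer functions is within $2^{-k-5s}$ of $\CCZ_s$. We may take these functions to be linearly independent. Let $g^\star$ be the orthogonal projection of $\CCZ_s$ onto their span, so that $\|g^\star-\CCZ_s\|\leq2^{-k-5s}$.

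The coefficients of $g^\star$ solve the $r\times r$ system of normal equations. After multiplying by $8^s$, all entries of this system are Gaussian integers of modulus at most $8^s$. By Cramer's rule (compare~\cite[Proposition 1]{Wil18}), each coefficient is a ratio of Gaussian integers of modulus at most $r!\cdot8^{sr}$. Thus $g^\star$ has a description of $\poly(s)$ bits, and the algorithm of Lemma~\ref{verify} accepts it.

Any accepted $g$ has $\|g-\CCZ_s\|_\infty\leq2^{-(2s+2)}$. By Lemma~\ref{circuit}, after setting unused triples to zero, such a $g$ lets us answer every oracle query correctly in polynomial time. Taking $g^\star$ as advice gives a $\Ptime/\poly$ simulation. Guessing $g$ and running Lemma~\ref{verify} first gives an $\NP$ simulation.
\end{proof}

\section{Arbitrary Non-Stabilizer States}\label{other-section}

In this section we use the ordinary Euclidean norm on state vectors; correlations are unaffected. We need the fact that every pure non-stabilizer qubit state can be distilled.

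\begin{theorem}[Reichardt~\cite{Rei05}, with Bravyi and Kitaev~\cite{BK05}]\label{reichardt}
Let $\ket\psi$ be a pure non-stabilizer qubit state, and let $\eta>0$. There are $b\geq1$, $p>0$ and a qubit state $\ket\phi$ with $|\langle\phi\ket T|^2\geq1-\eta$ such that the following holds. If we apply a certain Clifford unitary to $\ket\psi^{\otimes b}$ and some $\ket0$ ancillas, and measure all qubits but one in the computational basis, then a designated outcome occurs with probability $p$ and leaves the state $\ket\phi$.
\end{theorem}

The theorem is usually stated for a randomized, adaptive protocol with a mixed output. To get the form above, measure all discarded qubits, and fix a successful branch whose output has at least the average fidelity.

\begin{lemma}\label{transfer}
For every pure non-stabilizer qubit state $\ket\psi$ and every $c>0$, there are $\beta,\kappa>0$ such that the following holds for all sufficiently large $n$, with $N=\lceil\beta n\rceil$. If $\cor(v,\ket\psi^{\otimes n})\geq2^{-\kappa n}$, then there is a $g$ with $\chi(g)\leq\chi(v)$ and $\cor(g,\T_N)\geq2^{-cN}$.
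\end{lemma}

\begin{proof}
Choose $\eta>0$ with $1+\sqrt\eta\leq2^{c/2}$, and take $b,p,\ket\phi$ from Theorem~\ref{reichardt}. Let $\beta=p/(4b)$ and $\ell=\lfloor n/b\rfloor$. For large $n$, we have $N\leq p\ell/2$. Write $\Psi=\ket\psi^{\otimes n}$.

Run the procedure of Theorem~\ref{reichardt} on $\ell$ disjoint blocks. If at least $N$ blocks succeed, keep the outputs of the first $N$ that do, and call the outcome \emph{good}. Measure every qubit that is not kept. This is a complete measurement, with operators $M_j$ satisfying $\sum_jM_j^\dagger M_j=I$. Each $M_j$ maps stabilizer functions to stabilizer functions. For good $j$, the vector $M_j\Psi$ is a multiple of $\ket\phi^{\otimes N}$, because $\Psi$ is a product over the blocks. By the Chernoff bound, the other outcomes have total probability at most $e^{-p\ell/8}$ on $\Psi$.

Let $\gamma$ be the maximum of $\cor(M_jv,\ket\phi^{\otimes N})$ over good $j$. Applying Cauchy--Schwarz to the good and the bad outcomes separately,
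\[2^{-\kappa n}\|v\|\leq|\ip v\Psi|\leq\sum_j|\ip{M_jv}{M_j\Psi}|\leq\gamma\|v\|+e^{-p\ell/16}\|v\|.\]
For small enough $\kappa>0$ and all large $n$, it follows that $\gamma\geq2^{-\kappa n-1}\geq2^{-cN/2}$. Fix a good $j$ attaining $\gamma$.

The states $\ket T$ and $Z\ket T$ form an orthonormal basis, where $Z=\mathrm{diag}(1,-1)$. In this basis, the coefficients of $\ket\phi$ have absolute sum at most $1+\sqrt\eta$. So $\ket\phi^{\otimes N}$ is a linear combination of the states $Z^\xi\ket T^{\otimes N}$, for $\xi\in\F_2^N$, with absolute coefficient sum at most $2^{cN/2}$. One of these states has correlation at least $2^{-cN}$ with $M_jv$. For that $\xi$, take $g=Z^\xi M_jv$.
\end{proof}

\begin{reminder}{Theorem~\ref{exponential}}
Assume $\#$ETH. For every pure non-stabilizer qubit state $\ket\psi$ there is a $c>0$ such that, for all sufficiently large $n$, every $v$ having correlation at least $2^{-cn}$ with $\ket\psi^{\otimes n}$ has $\chi(v)\geq2^{cn}$.
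\end{reminder}

\begin{proof}
Let $c_0$ be the constant of Theorem~\ref{eth-main} for $\T_N$, and apply Lemma~\ref{transfer} with $c_0$. Correlation $2^{-\kappa n}$ then forces $\chi(v)\geq2^{c_0\beta n}$. Take $c=\min\{\kappa,c_0\beta\}$. For fixed $\delta<1$ we have $\sqrt{1-\delta^2}\geq2^{-cn}$ for large $n$, and $\chi_\delta\leq2^n$ always holds. This gives $\chi_\delta(\ket\psi^{\otimes n})=2^{\Theta(n)}$.
\end{proof}

\begin{reminder}{Theorem~\ref{collapse}}
If $\chi_\delta(\ket\psi^{\otimes n})\leq n^{O(1)}$ for some $\delta<1$ and some pure non-stabilizer qubit state $\ket\psi$, then $\Ptime^{\#\Ptime}\subseteq\NP\cap\Ptime/\poly$.
\end{reminder}

\begin{proof}
Apply Lemma~\ref{transfer} with $c=10^{-6}$. Given a large $m$, let $n=\lceil10^5m/\beta\rceil$, so that $10^5m\leq N\leq10^6m$. An optimal $\delta$-approximation of $\ket\psi^{\otimes n}$ has correlation at least $\sqrt{1-\delta^2}\geq2^{-\kappa n}$ with it. The lemma gives a $g$ of rank $m^{O(1)}$ with $\cor(g,\T_N)\geq2^{-cN}\geq2^{-m}$, and Theorem~\ref{collapse-main} applies. Finally, $\Ptime^{\#\Ptime}$ is closed under complement and contains $\NP$, so $\NP=\mathsf{coNP}$ and the polynomial hierarchy equals $\NP$.
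\end{proof}

\section{Conclusion}

For stabilizer decompositions, there is no polynomial gap between rough approximation and extremely accurate approximation. As a result, their limits as sampling algorithms follow from the worst-case hardness of exact counting.

The main question left open is whether the assumptions can be removed. By Theorem~\ref{precision}, an unconditional super-polynomial bound for constant error would follow from a super-polynomial bound for error $2^{-n^C}$, for any one constant $C$. An exponential bound for constant error would follow from this statement:

\begin{hypothesis}
There are $c,C>0$ such that $\chi_{2^{-Cn}}(\ket T^{\otimes n})\geq2^{cn}$ for all sufficiently large $n$.
\end{hypothesis}

The theorem of Liu and Zhou~\cite{LZ26} gives this bound with error zero. Can the spectral points in their proof be shown to change little under exponentially small perturbations of a tensor?

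Our exponent is also tiny, and we have made no attempt to optimize it. It would be interesting to know whether a strong form of ETH gives an exponent anywhere near the $0.23$ achieved by Bravyi and Gosset.

\begin{thebibliography}{BBC{\etalchar{+}}19}
\providecommand{\etalchar}[1]{$^{#1}$}
\small

\bibitem[BBC+19]{BBC19} S.~Bravyi, D.~Browne, P.~Calpin, E.~Campbell, D.~Gosset, and M.~Howard. Simulation of quantum circuits by low-rank stabilizer decompositions. \emph{Quantum}, 3:181, 2019.

\bibitem[BCG+02]{BCG02} H.~Barnum, C.~Cr\'epeau, D.~Gottesman, A.~Smith, and A.~Tapp. Authentication of quantum messages. In \emph{FOCS}, 2002.

\bibitem[BG16]{BG16} S.~Bravyi and D.~Gosset. Improved classical simulation of quantum circuits dominated by Clifford gates. \emph{Phys. Rev. Lett.}, 116:250501, 2016.

\bibitem[BH12]{BH12} S.~Bravyi and J.~Haah. Magic-state distillation with low overhead. \emph{Phys. Rev. A}, 86:052329, 2012.

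\bibitem[BK05]{BK05} S.~Bravyi and A.~Kitaev. Universal quantum computation with ideal Clifford gates and noisy ancillas. \emph{Phys. Rev. A}, 71:022316, 2005.

\bibitem[BSS16]{BSS16} S.~Bravyi, G.~Smith, and J.~A. Smolin. Trading classical and quantum computational resources. \emph{Phys. Rev. X}, 6:021043, 2016.

\bibitem[CC06]{CC06} H.~Chen and R.~Cramer. Algebraic geometric secret sharing schemes and secure multi-party computations over small fields. In \emph{CRYPTO}, 2006.

\bibitem[CLX14]{CLX14} J.-Y. Cai, P.~Lu, and M.~Xia. The complexity of complex weighted Boolean \#CSP. \emph{J. Comput. Syst. Sci.}, 80(1), 2014.

\bibitem[CW19]{CW19} L.~Chen and R.~R. Williams. Stronger connections between circuit analysis and circuit lower bounds, via PCPs of proximity. In \emph{CCC}, 2019.

\bibitem[DD03]{DD03} J.~Dehaene and B.~De Moor. Clifford group, stabilizer states, and linear and quadratic operations over GF(2). \emph{Phys. Rev. A}, 68:042318, 2003.

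\bibitem[DGJ+20]{DGJ20} Y.~Dulek, A.~B. Grilo, S.~Jeffery, C.~Majenz, and C.~Schaffner. Secure multi-party quantum computation with a dishonest majority. In \emph{EUROCRYPT}, 2020.

\bibitem[DHM+14]{DHM14} H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman, and M.~Wahl\'en. Exponential time complexity of the permanent and the Tutte polynomial. \emph{ACM Trans. Algorithms}, 10(4), 2014.

\bibitem[GG25]{GG25} L.~Golowich and V.~Guruswami. Asymptotically good quantum codes with transversal CCZ gates. In \emph{STOC}, 2025.

\bibitem[GS96]{GS96} A.~Garcia and H.~Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory}, 61(2):248--273, 1996.

\bibitem[HNS19]{HNS19} C.~Huang, M.~Newman, and M.~Szegedy. Explicit lower bounds on strong simulation of quantum circuits in terms of $T$-gate count. arXiv:1902.04764, 2019.

\bibitem[IP01]{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

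\bibitem[KS26]{KS26} A.~R. Kalra and P.~Sinha. Stabilizer ranks, Barnes Wall lattices and magic monotones. \emph{Quantum}, 2026. arXiv:2503.04101.

\bibitem[KT19]{KT19} A.~Krishna and J.-P. Tillich. Towards low overhead magic state distillation. \emph{Phys. Rev. Lett.}, 123:070507, 2019.

\bibitem[LZ26]{LZ26} Y.~Liu and H.~Zhou. Exponential lower bounds on exact stabilizer rank of magic states. arXiv:2612.02236, 2026.

\bibitem[MT19]{MT19} T.~Morimae and S.~Tamaki. Fine-grained quantum computational supremacy. arXiv:1901.01637, 2019.

\bibitem[MT24]{MT24} S.~Mehraban and M.~Tahmasbi. Quadratic lower bounds on the approximate stabilizer rank: A probabilistic approach. In \emph{STOC}, 2024. arXiv:2305.10277.

\bibitem[Ngu25]{Ngu25} Q.~T. Nguyen. Good binary quantum codes with transversal CCZ gate. In \emph{STOC}, 2025.

\bibitem[OAI26]{OAI26} OpenAI. Euclidean geometry in the asymptotic spectrum of tensors. Preprint, November 2026. As cited in~\cite{LZ26}.

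\bibitem[Pei26]{Pei26} Y.~R. Pei. Exponential $T$-count hardness and stabilizer rank from syndrome decoding. Preprint, November 2026. As cited in~\cite{LZ26}.

\bibitem[PSV22]{PSV22} S.~Peleg, A.~Shpilka, and B.~L. Volk. Lower bounds on stabilizer rank. \emph{Quantum}, 6:652, 2022.

\bibitem[Rei05]{Rei05} B.~W. Reichardt. Quantum universality from magic states distillation applied to CSS codes. \emph{Quantum Inf. Process.}, 4:251--264, 2005.

\bibitem[Rya26]{Rya26} J.~Ryan. The exact stabilizer rank of copies of a non-stabilizer qubit state is exponential. Preprint, November 2026. As cited in~\cite{LZ26}.

\bibitem[SL26]{SL26} P.~Sinha and B.~Lovitz. Improved bounds on stabilizer extent and Clifford rank. arXiv:2610.06819, 2026.

\bibitem[WHY24]{WHY24} A.~Wills, M.-H. Hsieh, and H.~Yamasaki. Constant-overhead magic state distillation. arXiv:2408.07764, 2024.

\bibitem[Wil18]{Wil18} R.~R. Williams. Limits on representing Boolean functions by linear combinations of simple functions: thresholds, ReLUs, and low-degree polynomials. In \emph{CCC}, 2018.

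\end{thebibliography}

\end{document}
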